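\documentclass[11pt]{article}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bmm}{{\bm m}}

\begin{document}
\title{A Short Proof that Vertex-redundant Rigidity\\ Implies Global Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanigawa proved that a graph is globally rigid in $\mathbb{R}^d$ if the deletion of any one vertex leaves it rigid.
We give a short proof by elementary field theory.
The norm of a squared distance over the field of squared edge lengths depends only on the two endpoints, and so it is a constant multiple of a power of that distance.
The proof uses no induction, no stress matrices, and no analysis of the equivalent realizations.
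Without change it also gives the extension to vertex pairs due to Garamv\"olgyi, Jackson and Jord\'an.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph and let $d\geq 1$.
A {\em realization} $(G,\bp)$ of $G$ in $\mathbb{R}^d$, also called a {\em bar-joint framework}, assigns a point $p_v\in\mathbb{R}^d$ to each vertex $v$.
Two realizations $(G,\bp)$ and $(G,\bq)$ are {\em equivalent} when
\begin{equation}
\label{eq:length}
\|p_u-p_w\|=\|q_u-q_w\|
\end{equation}
holds for each edge $uw$, and {\em congruent} when it holds for each pair of vertices.
One calls $(G,\bp)$ {\em globally rigid} if every equivalent realization is congruent to it, and {\em rigid} if this is true of the equivalent realizations sufficiently close to it.

A realization is {\em generic} if its $d|V|$ coordinates satisfy no nonzero polynomial over $\mathbb{Q}$.
The graph $G$ is {\em rigid} (respectively, {\em globally rigid}) in $\mathbb{R}^d$ if all its generic realizations are.
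For rigidity it suffices to test one generic realization~\cite{AR}.
The corresponding fact for global rigidity is much deeper, and comes from the characterization by stress matrices in~\cite{C05,GHT}.

\begin{theorem}[Gortler, Healy, and Thurston~\cite{GHT}]
\label{thm:ght}
A graph with one globally rigid generic realization in $\mathbb{R}^d$ is globally rigid in $\mathbb{R}^d$.
\end{theorem}

Hendrickson~\cite{H} showed that a globally rigid graph on at least $d+2$ vertices is $(d+1)$-connected and stays rigid when any edge is deleted.
These conditions are sufficient in the plane~\cite{C05,JJ}, but not for $d\geq 3$.
Tanigawa found that deleting vertices in place of edges gives a sufficient condition in every dimension.
Call $G$ {\em vertex-redundantly rigid} in $\mathbb{R}^d$ if each of the graphs $G-v$, $v\in V$, is rigid in $\mathbb{R}^d$.

\begin{theorem}[Tanigawa~\cite{T}]
\label{thm:main}
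Every vertex-redundantly rigid graph in $\mathbb{R}^d$ with at least three vertices is globally rigid in $\mathbb{R}^d$.
\end{theorem}

The bound on the number of vertices only excludes the graph with two isolated vertices, which is not rigid; the graphs $K_1$ and $K_2$ are trivially globally rigid.

The proof in~\cite{T} is an induction that deletes a vertex $v$ and makes its neighborhood complete.
The inductive step is a vertex removal lemma, proved by placing $v$ very near a neighbor and invoking Theorem~\ref{thm:ght}.
This lemma also has an algebraic proof that avoids Theorem~\ref{thm:ght}.
It is due to Szabadka~\cite{S}, following~\cite{JJS}, and was adapted to periodic frameworks in~\cite{KST,KKS}.
In the form given in~\cite{KKS}, one pins the frameworks, shows that the equivalent realization of $G-v$ is again generic, eliminates the position of $v$ using $d+1$ neighbors, and compares coefficients in the resulting quadratic equation.
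The induction is still needed afterwards.

A third proof goes through a statement about one pair of vertices.
A pair $\{u,w\}$ is {\em globally linked} in $G$ if (\ref{eq:length}) holds for every generic $(G,\bp)$ and every equivalent $(G,\bq)$.
The infinitesimal counterpart, a {\em linked} pair, is defined in Section~\ref{sec:pre}; in a rigid graph all pairs are linked.

\begin{theorem}[Garamv\"olgyi, Jackson, and Jord\'an~\cite{GJJ}]
\label{thm:pair}
Let $a,b$ be distinct vertices of a graph $G=(V,E)$ with $|V|\geq 3$.
If $\{a,b\}$ is linked in $G-v$ in $\mathbb{R}^d$ for each $v\in V\setminus\{a,b\}$, then $\{a,b\}$ is globally linked in $G$ in $\mathbb{R}^d$.
\end{theorem}

The proof in~\cite{GJJ} uses stress matrices to show that the pair is stress-linked, and then applies Garamv\"olgyi's theorem~\cite{G} that stress-linked pairs are globally linked.

In this paper we prove Theorems~\ref{thm:main} and~\ref{thm:pair} by one short argument that needs none of these tools.
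The idea is to multiply together all the algebraic conjugates of the squared distance between $a$ and $b$.
The product is a rational function of the edge lengths.
It does not depend on the position of any third vertex $v$, because the edges of $G-v$ already confine each factor to a finite set.
A function of two points that is invariant under isometries and homogeneous is a constant times a power of their distance.
So the edge lengths determine a power of this distance, and hence the distance itself.

The field generated by the squared edge lengths is a familiar tool in global rigidity~\cite{JJS,JO}, and the minimal polynomial that we use is closely related to the circuit polynomials of~\cite{KRT}.
The observation that $G-v$ leaves finitely many values for a distance, wherever $v$ is placed, also underlies the proof in~\cite{T}.
The step that appears to be new is taking the product of the conjugates (Lemma~\ref{lem:norm}).

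In Section~\ref{sec:pre} we translate rigidity into algebraic dependence.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:concl} comments on its scope.

\section{Preliminaries}
\label{sec:pre}
Let $H$ be a subgraph of $G=(V,E)$ and let $\bp$ be generic.
An {\em infinitesimal motion} of $(H,\bp)$ is a family $\bmm$ of vectors $m_u\in\mathbb{R}^d$, $u\in V(H)$, such that
\begin{equation}
\label{eq:motion}
\langle p_u-p_w,\,m_u-m_w\rangle=0
\end{equation}
for each edge $uw$ of $H$.
A pair $\{u,w\}\subseteq V(H)$ is {\em linked} in $H$ if all infinitesimal motions of $(H,\bp)$ satisfy (\ref{eq:motion}) for this pair.
Equivalently, adding the edge $uw$ does not raise the rank of the linear system; this does not depend on the generic $\bp$.
By the basic theorem of Asimow and Roth~\cite{AR}, $H$ is rigid if and only if its system has the same rank as that of the complete graph on $V(H)$, that is, if and only if all pairs are linked in $H$.
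This is the only result of rigidity theory that we shall use.

For each $v\in V$ take a vector $x_v$ of $d$ indeterminates, and let $\mathbb{Q}(\bx)$ be the field of rational functions in all $d|V|$ of them.
Put
\[
\ell_{uw}=\|x_u-x_w\|^2,\qquad F_H=\mathbb{Q}\bigl(\ell_e : e\in E(H)\bigr)\subseteq\mathbb{Q}(\bx).
\]
The next statement is a case of the classical Jacobian criterion for algebraic dependence (see, e.g.,~\cite{RST}).
We include the usual proof.

\begin{proposition}
\label{prop:alg}
If $\{a,b\}$ is linked in $H$, then $\ell_{ab}$ is algebraic over $F_H$.
\end{proposition}
\begin{proof}
Otherwise $\ell_{ab}$ belongs to a transcendence basis of $\mathbb{Q}(\bx)$ over $F_H$.
In characteristic zero derivations extend to algebraic extensions~\cite[Chapter~VIII, \S5]{L}, so $\partial/\partial\ell_{ab}$ extends to a derivation $D$ of $\mathbb{Q}(\bx)$ with $D(F_H)=0$ and $D\ell_{ab}=1$.
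Since $D\ell_{uw}=2\langle x_u-x_w,Dx_u-Dx_w\rangle$, the values of the vectors $Dx_u$ at a generic $\bp$ form an infinitesimal motion of $(H,\bp)$ that violates (\ref{eq:motion}) for $\{a,b\}$.
\end{proof}

\section{Global Rigidity of Bar-joint Frameworks}
\label{sec:proof}
\subsection{Norm Lemma}

\begin{lemma}
\label{lem:norm}
Let $a,b$ be distinct vertices of a graph $G=(V,E)$ with $|V|\geq 3$.
Suppose that $t=\ell_{ab}$ is algebraic over $F_{G-v}$ for each $v\in V\setminus\{a,b\}$.
Then $t^k\in F_G$ for some integer $k\geq 1$.
\end{lemma}
\begin{proof}
As $|V|\geq 3$, the element $t$ is algebraic over $F_G$.
Let $\mu$ be its monic minimal polynomial over $F_G$, let $k=\deg\mu$, and let $N=\mu(0)\in F_G$.
Note that $N\neq 0$, since $\mu$ is irreducible and $t\neq 0$.
It suffices to show that the rational function $h=N/t^k$ is constant, for then $t^k=N/h\in F_G$.

{\em First, $h$ depends only on $x_a$ and $x_b$.}
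Let $v\in V\setminus\{a,b\}$.
Since $F_{G-v}\subseteq F_G$, the polynomial $\mu$ divides the minimal polynomial of $t$ over $F_{G-v}$.
So all roots of $\mu$ are algebraic over $F_{G-v}$, and so is their product $\pm N$.
Let $\nu$ be the minimal polynomial of $N$ over $F_{G-v}$; its coefficients do not involve $x_v$.
Differentiating $\nu(N)=0$ with respect to a coordinate $y$ of $x_v$ gives $\nu'(N)\,\partial N/\partial y=0$, where $\nu'(N)\neq 0$ by minimality.
Thus $N$ does not involve $x_v$, and neither does $h$.

{\em Second, $h$ is invariant under similarities of $\mathbb{R}^d$.}
Clearing denominators in $\mu(t)=0$ gives
\[
A_kt^k+\dots+A_1t+A_0=0,\qquad A_i\in\mathbb{Q}[\ell_e:e\in E],\quad A_k\neq 0.
\]
Since $t$ and the $\ell_e$ are homogeneous in $\bx$, we may pass to a homogeneous component of this relation in which the first term survives.
The terms $A_it^i$ are then homogeneous of one common degree, and by minimality the relation divided by $A_k$ is still $\mu(t)=0$.
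Hence $h=A_0/(A_kt^k)$ is a quotient of two polynomials in squared distances that are homogeneous of the same degree.
It is therefore unchanged when an isometry or a dilation is applied to all the points.

Any ordered pair of distinct points of $\mathbb{R}^d$ is mapped to any other by a similarity, so $h=h(x_a,x_b)$ is constant.
\end{proof}

\subsection{A Proof of Theorems~\ref{thm:main} and~\ref{thm:pair}}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Proposition~\ref{prop:alg} and Lemma~\ref{lem:norm} there is a polynomial identity
\begin{equation}
\label{eq:identity}
B\,\ell_{ab}^{\,k}=A,\qquad A,B\in\mathbb{Q}[\ell_e:e\in E],\quad B\neq 0,\quad k\geq 1.
\end{equation}
Let $(G,\bp)$ be generic and let $(G,\bq)$ be equivalent to it.
Equivalence gives $A(\bq)=A(\bp)$ and $B(\bq)=B(\bp)$, and genericity gives $B(\bp)\neq 0$.
Evaluating (\ref{eq:identity}) at $\bp$ and at $\bq$, we obtain $\|p_a-p_b\|^{2k}=\|q_a-q_b\|^{2k}$.
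Hence $\|p_a-p_b\|=\|q_a-q_b\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $G-v$ is rigid, so every pair of vertices satisfies the hypothesis of Theorem~\ref{thm:pair}.
Thus every pair is globally linked in $G$, which means that every generic realization of $G$ is globally rigid.
\end{proof}

\noindent{\em Remark.}
The path $a,v,b$ on the line shows how the hypothesis enters.
With $\alpha=\ell_{av}$ and $\beta=\ell_{vb}$, the conjugates of $\ell_{ab}$ are $(\sqrt{\alpha}\pm\sqrt{\beta})^2$.
Their product is
\[
N=(\alpha-\beta)^2=\ell_{ab}\,(x_a+x_b-2x_v)^2 .
\]
Here $\{a,b\}$ is not linked in $G-v$, and $N$ does involve $x_v$.

\section{Concluding Remarks}
\label{sec:concl}
The proof treats all dimensions and all graphs on at least three vertices alike, and it makes no use of degrees or connectivity.
The realization $\bq$ appears only when it is substituted into (\ref{eq:identity}), so it never has to be normalized or shown to be nondegenerate.
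The conclusion holds for every $\bp$ with $B(\bp)\neq 0$, which is why Theorem~\ref{thm:ght} is not needed.

The results deduced in~\cite{T} from Theorem~\ref{thm:main}, such as the sufficient conditions for body-bar and body-hinge frameworks, can be based on this proof.
We do not reprove the vertex removal lemma of~\cite{T,S}, which has other applications.
Nor do we recover the refinement in~\cite{GJJ} that allows up to $d-1$ exceptional vertices $v$ when $|V|\geq d+2$.
In that setting $h$ is a priori a function of up to $d+1$ points, and invariance under similarities alone does not make it constant.

\end{document}
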